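\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\begin{document}

\title[Two weight inequalities for Laguerre Riesz transforms]
{Two weight inequalities for higher order Riesz transforms for Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha>-1$, every order $k\ge1$ and every $1<p<\infty$ we
characterize the pairs of weights $(u,v)$ on $(0,\infty)$ for which the
$k$-th Riesz transform associated with the Laguerre operator is bounded
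from $L^p(v)$ into $L^p(u)$. No doubling or growth condition is assumed.
For even $k$ the criterion is of Muckenhoupt type. For odd $k$ it also
involves testing conditions for explicit positive kernels and the
boundedness of the Hilbert transform on short intervals. We also treat the
weak type $(1,1)$ inequality, which for a single weight holds if and only
if it holds on point masses.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find all the weights for which the higher order Riesz
transforms for Laguerre function expansions are bounded. Betancor,
Fari\~na, Rodr\'{\i}guez-Mesa and Sanabria-Garc\'{\i}a \cite{BFRS} gave
sufficient conditions for power weights. We replace them by necessary and
sufficient conditions for arbitrary pairs of weights.

Let $\alpha>-1$. The Laguerre operator on $(0,\infty)$ and its associated
derivative are
$$
L_\alpha=\frac12\Big(-\frac{d^2}{dx^2}+x^2+\frac{\alpha^2-1/4}{x^2}\Big),
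\qquad
\mathfrak{D}_\alpha=\frac{d}{dx}+x-\frac{\alpha+1/2}{x}.
$$
We use the self-adjoint extension of $L_\alpha$ diagonalized by the
Laguerre functions. Its heat kernel is
$$
W_t^\alpha(x,y)=\frac{\sqrt{xy}}{\sinh t}\,
I_\alpha\Big(\frac{xy}{\sinh t}\Big)e^{-\frac12(x^2+y^2)\coth t}.
$$
For an integer $k\ge1$ we write
$R=R_\alpha^{(k)}=\mathfrak{D}_\alpha^kL_\alpha^{-k/2}$ and
$$
R(x,y)=\frac1{\Gamma(k/2)}\int_0^\infty t^{\frac k2-1}
\mathfrak{D}_\alpha^kW_t^\alpha(x,y)\,dt,\qquad x\ne y.
$$
The main theorem of \cite{BFRS} states that, for $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{pv}
Rf(x)=w_kf(x)+\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}R(x,y)f(y)\,dy,
\end{equation}
where the constant $w_k$ vanishes exactly when $k$ is odd. It also states
that \eqref{pv} defines a bounded operator on $L^p(x^\delta dx)$,
$1<p<\infty$, when
\begin{equation}\label{range}
-\Big(\alpha+\frac12+\varepsilon_k\Big)p-1<\delta<\Big(\alpha+\frac32\Big)p-1,
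\end{equation}
and it gives weak type $(1,1)$ estimates for power weights. Here
$\varepsilon_k=1$ for odd $k$ and $\varepsilon_k=0$ for even $k$.

A weight is a locally integrable function on $(0,\infty)$ which is positive
almost everywhere. Let $u,v$ be weights. Put $X_p(u)=L^p(u)$ if
$1<p<\infty$, and $X_1(u)=L^{1,\infty}(u)$. We say that $R$ is bounded from
$L^p(v)$ into $X_p(u)$ if $\|Rf\|_{X_p(u)}\le C\|f\|_{L^p(v)}$ for all
$f\in C_c^\infty(0,\infty)$. Three kinds of conditions will describe this
property.

The first is of Muckenhoupt type. For $1<p<\infty$ let $\sigma=v^{1-p'}$,
and for $\Omega\subset(0,\infty)^2$ let
$$
[\Omega]=\sup_{I\times J\subset\Omega}
\Big(\int_I\Big(\int_J|R(x,y)|^{p'}\sigma(y)\,dy\Big)^{p-1}u(x)\,dx\Big)^{1/p},
$$
where $I,J$ are open intervals. Put $\ell(x)=\log x$ for $x\le1$ and
$\ell(x)=(x^2-1)/2$ for $x\ge1$. We fix a sufficiently small number
$h=h(\alpha,k)>0$, specified in Section 3, and define
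$$
\Omega_*=\{(x,y):\ell(y)-\ell(x)>h\}\cup\{(x,y):\log(x/y)>h\}.
$$

The second is local. An interval $I$ is \emph{short} if $\ell(I)$ has length
at most $3h$. If $\mathcal H$ is the classical Hilbert transform, the
condition is
\begin{equation}\tag{H}
\|\chi_I\mathcal Hf\|_{X_p(u)}\le C\|f\|_{L^p(v)},
\qquad I\text{ short},\ f\in C_c^\infty(I).
\end{equation}

The third consists of testing conditions. For $x,y>1$ let
\begin{gather*}
D=D(x,y)=|\log(x/y)|+\min(x,y)^{-2},\\
T_+(x,y)=D^{\frac k2-1}\chi_{\{x<y\}},\qquad
T_-(x,y)=D^{-\frac k2-1}(1+D)^k\chi_{\{y<x\}},\\
A_\pm(x)=x^{\pm k-\frac12}e^{\pm x^2/2},\qquad
B_\pm(y)=y^{-\frac12}e^{\mp y^2/2}.
\end{gather*}
With $u_\pm=A_\pm^pu$ and $\sigma_\pm=B_\pm^{p'}\sigma$, the conditions on an
interval $I\subset(1,\infty)$ are
\begin{equation}\tag{T$_\pm$}
\begin{aligned}
\int_I\Big(\int_IT_\pm(x,y)\sigma_\pm(y)\,dy\Big)^pu_\pm(x)\,dx&\le C\int_I\sigma_\pm,\\
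\int_I\Big(\int_IT_\pm(x,y)u_\pm(x)\,dx\Big)^{p'}\sigma_\pm(y)\,dy&\le C\int_Iu_\pm.
\end{aligned}
\end{equation}
In (H) and (T$_\pm$) the constant must not depend on $I$.

\begin{teo}\label{main}
Let $\alpha>-1$, $k\ge1$, and let $u,v$ be weights. If $1<p<\infty$, then
$R_\alpha^{(k)}$ is bounded from $L^p(v)$ into $L^p(u)$ if and only if

(a) $u\le Cv$ a.e.\ and $[\{x\ne y\}]<\infty$, when $k$ is even;

(b) {\rm(H)} holds, $[\Omega_*]<\infty$, and {\rm(T$_-$)} holds for the
intervals $(r,r')$ with $1\le r<r'\le e^{2h}r$, when $k\ge3$ is odd;

(c) {\rm(H)} holds, $[\Omega_*\cap\{\min(x,y)<r\}]<\infty$ for each $r>0$,
and {\rm(T$_+$)} and {\rm(T$_-$)} hold for all bounded intervals in
$(1,\infty)$, when $k=1$.

\noindent The operator $R_\alpha^{(k)}$ is bounded from $L^1(v)$ into
$L^{1,\infty}(u)$ if and only if
\begin{equation}\tag{D}
\|R(\cdot,y)\|_{L^{1,\infty}(u)}\le Cv(y)\quad\text{for a.e. }y>0,
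\end{equation}
and, in addition, $u\le Cv$ a.e.\ when $k$ is even, or {\rm(H)} holds with
$p=1$ when $k$ is odd.

In every case the bounded extension is given almost everywhere by
\eqref{pv}, for all $f\in L^p(v)$.
\end{teo}

For a single weight the Hilbert transform disappears from the criteria.

\begin{teo}\label{one}
Let $u=v=w$ and $1\le p<\infty$. Then {\rm(H)} is equivalent to the $A_p$
condition for $w$, uniformly on short intervals. For every $k\ge1$ the
operator $R_\alpha^{(k)}$ is of weak type $(1,1)$ with respect to $w\,dx$ if
and only if {\rm(D)} holds. Whenever $R_\alpha^{(k)}$ is bounded from
$L^p(w)$ into $X_p(w)$, so is the maximal operator
$f\mapsto\sup_{\varepsilon>0}|\int_{|x-y|>\varepsilon}R(x,y)f(y)\,dy|$.
\end{teo}

The range \eqref{range} depends on $k$ only through its parity. The next
result shows that the full classes of weights are different for any two
orders.

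\begin{coro}\label{gauss}
Let $1<p<\infty$, and let $w(x)=x^\delta$ for $x\le1$ and
$w(x)=x^\gamma e^{\lambda px^2/2}$ for $x>1$. Then $R_\alpha^{(k)}$ is bounded
on $L^p(w)$ if and only if \eqref{range} holds and one of the following
occurs: $|\lambda|<1$; or $\lambda=1$ and $\gamma<(k+\frac12)p-1$; or
$\lambda=k=1$, $p>2$ and $\gamma=\frac32p-1$.
\end{coro}

First order Riesz transforms for $L_\alpha$ with Muckenhoupt weights were
studied by Nowak and Stempak \cite{NS}. For higher orders, and in any
dimension, Bui and Duong \cite{BD} proved Calder\'on--Zygmund estimates when
$\alpha\ge-1/2$. Bui \cite{Bui} reached all $\alpha>-1$, for weights in the
intersection of a Muckenhoupt class and a reverse H\"older class. These are
sufficient conditions for one weight. Weights of exponential growth for
Schr\"odinger operators were considered by Bailey \cite{Ba}.

The closest characterization known to us is due to Wang, Yang and Zhang
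\cite{WYZ}. It concerns one weight, $1<p<\infty$, and the first order
transform $\nabla(-\Delta+|x|^2)^{-1/2}$ on $\RR^n$. There the weight
$e^{\lambda p|x|^2/2}$ is admissible only for $|\lambda|<1$. For $R$ the
critical growth $\lambda=1$ is allowed, so we have to find the exact
polynomial factors in the kernel.

Condition (H) is the classical two weight problem for $\mathcal H$. It was
reduced to testing conditions by Lacey, Sawyer, Shen and Uriarte-Tuero
\cite{LSSU,La} for $p=2$ (see also \cite{Hy}), and by Li, Sawyer, Shen and
Wick \cite{LSSW} for $1<p<\infty$. Our proofs do not use these results. For
$p=1$ and $u\ne v$ we give no further description of (H).

As in \cite{BFRS}, and in the earlier work of Andersen and Kerman \cite{AK}
on Hankel conjugates, we separate a local part from a global one. The new
difficulty is that the global kernel changes sign, already for $k=3$, and a
general pair of weights can concentrate near its zeros. Thus upper estimates
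do not lead to necessary conditions. We continue the kernel analytically
and, where zeros may occur, factor it into a kernel of finite rank and a
smooth nonvanishing function. In this way we show that boundedness of $R$
forces boundedness of the modulus of its global kernel.

The paper is organized as follows. Section 2 collects formulas for the heat
kernel and the auxiliary results on integral operators. In Section 3 we
analyze the kernel $R(x,y)$ and prove the results stated above.

The letters $C$ and $c$ denote positive constants whose values may vary, and
$f\approx g$ means $cg\le f\le Cg$. A kernel is called \emph{admissible} if its
integral operator is bounded from $L^p(v)$ into $X_p(u)$ on compactly
supported functions.

\section{Preliminaries}

Put $b=\alpha+1$, $b_0=\min(b,\frac12)$, $\beta=\frac k2-1$,
$\rho(x)=1/\ell'(x)=\min(x,1/x)$ and $\varphi(x)=x^{b-1/2}e^{-x^2/2}$. The
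function $\mathcal I(z)=z^{-\alpha}I_\alpha(z)$ is even and entire, with
positive even Taylor coefficients. It has the following properties
\cite[Chapter 5]{Le}.

\smallskip
\noindent(P1) $|\mathcal I(z)|\le C(1+|z|)^{1/2}e^{|\re z|}$ for $z\in\CC$.

\noindent(P2) $\mathcal I(z)=(2\pi)^{-1/2}z^{1/2-b}e^z\mathcal E(z)$ for
$|\arg z|\le\pi/4$, where $|\mathcal E(z)|\le C(1+|z|^{b_0-1/2})$, and
$\mathcal E(z)=1+O(1/|z|)$ for $|z|\ge c$.
\smallskip

We have $W_t^\alpha(x,y)=\varphi(x)\varphi(y)P_t(x,y)$, where
\begin{align}
P_t(x,y)&=(\sinh t)^{-b}\,\mathcal I\Big(\frac{xy}{\sinh t}\Big)
\exp\Big(-\frac{x^2+y^2}{e^{2t}-1}\Big)\label{Pa}\\
&=\frac{(xy)^{1/2-b}e^{y^2}}{\sqrt{2\pi\sinh t}}\,
\mathcal E\Big(\frac{xy}{\sinh t}\Big)
\exp\Big(-\frac{(x-ye^t)^2}{e^{2t}-1}\Big).\label{Pb}
\end{align}
Since $\mathfrak D_\alpha=\varphi\frac d{dx}\varphi^{-1}$, it follows that
$R(x,y)=\varphi(x)\varphi(y)K(x,y)$ with
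$$
K=\partial_x^kG,\qquad G(x,y)=\frac1{\Gamma(k/2)}\int_0^\infty t^\beta P_t(x,y)\,dt.
$$

We next consider operators of Hardy type. The basic criterion is
Muckenhoupt's \cite{Mu}. For positive kernels see \cite{Oi}, and for kernels
of finite rank see \cite{Ry,Mat}. We prove the version that we need, which
controls the modulus of the kernel and includes the weak type.

Let $\theta\in\{\frac12,1\}$. A \emph{$\theta$-seminorm} on a finite
dimensional real space is a subadditive function $q\ge0$ with
$q(t\eta)=|t|^\theta q(\eta)$. It is continuous, its zeros form a subspace,
and $\{q\le1\}$ is compact in the quotient by that subspace.

\begin{lema}\label{select}
If $Q$ is the maximum of a finite family of $\theta$-seminorms on $\RR^m$,
then $Q\le2\max_jq_j$ for at most $5^{m/\theta}$ members $q_j$ of the family.
\end{lema}

\begin{proof}
Passing to a quotient, we may assume that $Q$ vanishes only at $0$. Take a
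maximal set $\{\eta_j\}\subset\{Q=1\}$ with $Q(\eta_i-\eta_j)\ge\frac12$ for
$i\ne j$. The sets $\eta_j+\{Q<\frac14\}$ are disjoint and lie in
$\{Q<\frac54\}$, so by volume there are at most $5^{m/\theta}$ of them. Choose
$q_j$ with $q_j(\eta_j)=1$. If $Q(\eta)=1$, then
$q_j(\eta)\ge1-Q(\eta-\eta_j)\ge\frac12$ for some $j$.
\end{proof}

\begin{lema}\label{cover}
Let $V$ have dimension $m$, and let $g:[a,r_0]\to V^*$ be measurable with
$|g|^\theta$ integrable. Put $z_F(\eta)=\int_F|\langle\eta,g(y)\rangle|^\theta dy$.
There is a countable family $\mathcal F$ of open subintervals of $(a,r_0)$
such that $\sum_{F\in\mathcal F}\chi_F\le m$ and
$$
z_{(a,r)}(\eta)\le C_m\sup\{z_F(\eta):F\in\mathcal F,\ F\subset(a,r)\},
\qquad a<r\le r_0,\ \eta\in V.
$$
\end{lema}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write
$z_r=z_{(a,r)}$ and assume $z_{r_0}\not\equiv0$. Given $r_j$, let $r_{j+1}$ be
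the largest $r$ with $z_r\le\frac12z_{r_j}$ on $V$. By continuity and
compactness there is $\eta_j$ with $z_{r_j}(\eta_j)=1$ and
$z_{r_{j+1}}(\eta_j)=\frac12$. For $F_j=(r_{j+1},r_j)$ we have
$z_{r_j}\le2z_{F_j}$. Also $z_r\equiv0$ if $r\le\lim r_j$.

Let $q=z_{r_{j+1}}$. In the quotient $V/\{q=0\}$ choose vectors
$e_2,\dots,e_n$ in $\{q\le1\}$ maximizing $|\det(\eta_j,e_2,\dots,e_n)|$, and
let $V_j$ be the preimage of their span. This is a hyperplane of $V$. Write
$\eta=t\eta_j+\eta'$ with $\eta'\in V_j$. If $q(\eta)\le1$, Cramer's rule shows
that the coefficients of $e_2,\dots,e_n$ have modulus at most $1$. Hence
$q(t\eta_j)\le mq(\eta)$ for every $\eta$, and
$$
z_{r_j}(t\eta_j)=2q(t\eta_j)\le4m\,z_{F_{j+1}}(\eta).
$$
Let $\mathcal F_j$ be the family given by the induction hypothesis for
$\overline{F_j}$ and $V_j$. For $r_{j+1}<r\le r_j$ and $F\in\mathcal F_j$,
\begin{gather*}
z_r(\eta)\le2z_{F_{j+1}}(\eta)+z_{r_j}(t\eta_j)+z_{(r_{j+1},r)}(\eta'),\\
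z_F(\eta')\le z_F(\eta)+z_{r_j}(t\eta_j).
\end{gather*}
Therefore $\mathcal F=\bigcup_j(\{F_j\}\cup\mathcal F_j)$ has the required
properties.
\end{proof}

A \emph{triangle} is a set disjoint from the diagonal, of the form
$\{(x,y)\in I\times J:y<\psi(x)\}$ or $\{(x,y)\in I\times J:y>\psi(x)\}$.
Here $I,J$ are open intervals and $\psi$ is an increasing homeomorphism of
$(0,\infty)$. A triangle $\Omega$ is \emph{regular} if there are locally
bounded Borel functions $\va:I\to\RR^m$ and $\vb:J\to\RR^m$ such that one of
the following holds on $\Omega$.

\smallskip
\noindent(R1) $R(x,y)=e(x,y)\langle\va(x),\vb(y)\rangle$ with $|e|\approx1$.
Moreover, on each bounded rectangle $I'\times J'\subset\Omega$, either
$|\partial_x^je|\le C|I'|^{-j}$ for $j=1,2$, or $|\partial_y^je|\le C|J'|^{-j}$
for $j=1,2$.

\noindent(R2) $R(x,y)$ has constant sign and
$|R(x,y)|\approx|\langle\va(x),\vb(y)\rangle|^{1/2}$.

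\begin{propo}\label{regular}
Let $\Omega$ be a regular triangle.

(i) If $p>1$ and $R$ is bounded from $L^p(v)$ into $L^p(u)$, then
$[\Omega]\le C\|R\|$.

(ii) If $p>1$, the operator with kernel $|R|\chi_\Omega$ has norm at most
$C[\Omega]$. If $p=1$, its norm is at most $C$ times the constant in
{\rm(D)}.

\noindent Here $C$ depends only on $m$ and on the constants in {\rm(R1)} or
{\rm(R2)}.
\end{propo}

\begin{proof}
Let $\theta=1$ in case (R1) and $\theta=\frac12$ in case (R2).

(i) Fix a bounded open rectangle $I'\times J'\subset\Omega$. By \eqref{pv},
mollification and Fatou's lemma,
$\|\int R(\cdot,y)f(y)dy\|_{L^p(I',u)}\le\|R\|\,\|f\|_{L^p(v)}$ for all
bounded $f$ with compact support in $J'$.

In case (R1), expand $1/e$ in a cosine series in the variable in which it is
smooth. The coefficients are functions of the other variable and are
uniformly $O((1+n)^{-2})$. Hence the same inequality, with $C\|R\|$, holds
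for the kernel $R/e=\langle\va,\vb\rangle$.

Put $q_f(\eta)=|\int\langle\eta,\vb\rangle f|$ in case (R1), and
$q_f(\eta)=\int|\langle\eta,\vb\rangle|^{1/2}|f|$ in case (R2). In both cases
$$
\|q_f(\va(\cdot))\|_{L^p(I',u)}\le C\|R\|\qquad\text{if }\|f\|_{L^p(v)}\le1.
$$
By Lemma \ref{select} and monotone convergence, this bound persists for the
supremum over countably many $f$. Taking all normalized rational step
functions, that supremum is comparable to $\|R(x,\cdot)\|_{L^{p'}(J',\sigma)}$.

(ii) It suffices to consider bounded $f\ge0$ with compact support in $J$.
Apply Lemma \ref{cover} to $g=f^{1/\theta}\vb$, reversing the orientation if
$\Omega$ is of the second form. For $F\in\mathcal F$ let $I_F$ be the interval
$\{x:\{x\}\times F\subset\Omega\}$. Then
$$
\int\chi_\Omega|R(x,y)|f(y)\,dy\le C\sup_{F\in\mathcal F}Z_F(x),\qquad
Z_F(x)=\chi_{I_F}(x)\int_F|R(x,y)|f(y)\,dy.
$$
If $p>1$, H\"older's inequality gives
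$\|Z_F\|_{L^p(u)}\le[\Omega]\,\|f\chi_F\|_{L^p(v)}$.

If $p=1$, consider the $\theta$-seminorms
$|\langle\eta,\vb(y)\rangle|^\theta/v(y)$, where $y$ runs over the points of
$F$ at which (D) holds and $0<v(y)<\infty$. By separability, countably many
of them have the same supremum. Lemma \ref{select} shows that
$\chi_{I_F}\sup_y|R(\cdot,y)|/v(y)$ is bounded in $L^{1,\infty}(u)$. Thus
$\|Z_F\|_{L^{1,\infty}(u)}\le C\|f\chi_F\|_{L^1(v)}$.

In both cases $\|\sup_FZ_F\|_{X_p(u)}^p\le\sum_F\|Z_F\|_{X_p(u)}^p$, and
$\sum_F\chi_F\le m$ finishes the proof.
\end{proof}

We shall glue such estimates with the following obvious remark. Suppose that
some kernels are uniformly admissible and supported in rectangles
$I_n\times J_n$, and that both $\{I_n\}$ and $\{J_n\}$ have bounded overlap.
Then their sum is admissible.

The next lemma, a uniform form of the Weierstrass preparation theorem,
produces (R1).

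\begin{lema}\label{factor}
Let $F_s$ be holomorphic functions on a fixed connected neighbourhood of a
compact interval $E$. Assume that they are real on $E$, depend continuously
on a real parameter $s$, and satisfy $|F_s|\le C$ and $\max_E|F_s|\ge c$.
Then $F_s=\pi_se_s$ on $E$. Here $\pi_s$ is a real polynomial of bounded degree
whose coefficients are bounded Borel functions of $s$, and
$e_s$, $1/e_s$, $e_s'$, $e_s''$ are uniformly bounded.
\end{lema}

\begin{proof}
By Montel's theorem the closure of the family is compact, and it does not
contain $0$. Given $F_0$ in the closure, surround $E$ by a thin rectangle,
symmetric about $\RR$, on whose boundary $F_0\ne0$. For $F$ near $F_0$, let $\pi$
be the monic polynomial whose zeros are those of $F$ in the rectangle. By the
argument principle $\pi$ has constant degree. Both $\pi$ and the zero-free
function $F/\pi$ depend continuously on $F$. A finite covering of the closure
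gives the result.
\end{proof}

The last lemma is a one-sided version of Sawyer's testing theorem \cite{Sa}.
For convolution kernels see Lorente \cite{Lo}. The proof follows Hyt\"onen's
treatment of positive dyadic operators \cite{Hy2,Hy}.

\begin{lema}\label{testing}
Let $1<p<\infty$, and let $\mu,\nu$ be finite nonatomic measures on a bounded
interval $J\subset(1,\infty)$. Let $T(x,y)=\gamma(D(x,y))\chi_{\{y<x\}}$, where
$\gamma$ is positive and decreasing and $\gamma(s)\le C\gamma(2s)$. Suppose that
for all intervals $I\subset J$
$$
\int_IT(\chi_I\mu)^pd\nu\le C\mu(I),\qquad
\int_IT^*(\chi_I\nu)^{p'}d\mu\le C\nu(I).
$$
Then $f\mapsto T(f\mu)$ is bounded from $L^p(\mu)$ into $L^p(\nu)$, with a bound
independent of $J$. By duality the same is true with $\chi_{\{x<y\}}$ in place
of $\chi_{\{y<x\}}$.
\end{lema}

\begin{proof}
We use dyadic intervals $Q$ in the variable $\log x$, with length $|Q|$ and
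left and right halves $Q_-$, $Q_+$. Let $\lambda_Q$ be the infimum of $T(x,y)$
over $y<x$ in $Q\cap J$. There are finitely many dyadic grids such that any
$y<x$ satisfy $y\in Q_-$, $x\in Q_+$ and $|Q|\le6\log(x/y)$ for some $Q$ in one
of them. Then $D\le12D(x,y)$ on $(Q\cap J)^2$, so $T(x,y)\le C\lambda_Q$. It is
therefore enough to bound
$$
\sum_{Q\subset Q^*}\lambda_Q\int_{Q_-}f\,d\mu\int_{Q_+}g\,d\nu,\qquad f,g\ge0,
$$
for a fixed dyadic interval $Q^*$. We omit the terms with $\mu(Q_-)\nu(Q_+)=0$.

Extend $Q_-$ to the right to intervals $Q_-=Q_0\subset\dots\subset Q_n=Q$, with
$\mu(Q_j)=2^j\mu(Q_-)$ for $j<n$ and $\mu(Q)\le2^n\mu(Q_-)$. Testing on
$Q_{j+1}\cap J$ gives
$(\lambda_Q2^j\mu(Q_-))^p\nu(Q_{j+1}\setminus Q_j)\le C2^j\mu(Q_-)$. Summing
in $j$ we obtain
\begin{equation}\label{offset}
\lambda_Q\,\mu(Q_-)\nu(Q_+)\le C\mu(Q_-)^{1/p}\nu(Q_+)^{1/p'}.
\end{equation}

Let $f_Q$ and $g_Q$ denote averages with respect to $\mu$ and $\nu$. Starting
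from $Q^*$, select repeatedly the maximal dyadic subintervals on which the
average of $f$ more than doubles. This gives the family $\mathcal P$ of
principal intervals, and $\sum_{F\in\mathcal P}f_F^p\mu(F)\le C\|f\|_{L^p(\mu)}^p$.
Define $\mathcal P'$ in the same way for $g$ and $\nu$. Given $Q$, let
$F\in\mathcal P$ and $F'\in\mathcal P'$ be minimal with $F\supset Q_-$ and
$F'\supset Q_+$. The term of $Q$ is at most
$4\lambda_Qf_Fg_{F'}\mu(Q_-)\nu(Q_+)$.

The terms with $F=Q_-$ and $F'=Q_+$ are summed by \eqref{offset} and H\"older's
inequality. For the others, either $F\supset Q\cup F'$ or $F'\supset Q\cup F$,
and by symmetry we treat the first case. Each $F'$ occurs with at most two
intervals $F$. Indeed, either $F'=Q_+$, which determines $Q$, or $F$ is the
minimal member of $\mathcal P$ containing $F'$. Let
$\tilde g_F=\sup g_{F'}\chi_{F'}$, over the $F'$ which occur with $F$. The sum
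of these terms is at most
$$
4\sum_Ff_F\int_FT(\chi_F\mu)\tilde g_F\,d\nu
\le C\Big(\sum_Ff_F^p\mu(F)\Big)^{1/p}
\Big(\sum_{F'}g_{F'}^{p'}\nu(F')\Big)^{1/p'},
$$
which is bounded by $C\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\nu)}$.
\end{proof}

\section{Weighted inequalities for the higher order Riesz transforms}

We begin with the even orders, for which the kernel has finite rank on each
side of the diagonal.

\begin{propo}\label{even}
If $k$ is even, the triangles $\{y<x\}$ and $\{x<y\}$ are regular, and
$w_k=(-2)^{k/2}$.
\end{propo}

\begin{proof}
The Green function of $L_\alpha$ is a product of two solutions of the
confluent hypergeometric equation. Precisely, for $a>0$ and $y<x$,
$$
\int_0^\infty e^{-(2a-b)t}P_t(x,y)\,dt
=\frac{\Gamma(a)}{\Gamma(b)}\,U(a,b,x^2)\,{}_1F_1(a;b;y^2).
$$
Differentiate $\frac k2-1$ times in $a$ and put $a=b/2$. By the Leibniz rule
and the symmetry of $G$, on each triangle $G$ is a sum of $k/2$ products of a
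smooth function of $x$ and a smooth function of $y$. The same is then true of
$R(x,y)$, so (R1) holds with $e=1$.

In particular $R(x,y)$ is locally bounded. The differential operator
$\mathfrak D_\alpha^k-(-2L_\alpha)^{k/2}$ has order less than $k$. By interior
elliptic regularity, $f\mapsto Rf(x)-(-2)^{k/2}f(x)$ is therefore continuous
in the $L^2$ norm for fixed $x$. Comparing with \eqref{pv} we get the value
of $w_k$.
\end{proof}

When $4$ divides $k$, this corrects the sign of $w_k$ printed in \cite{BFRS}.
The next three propositions hold for every $k\ge1$.

\begin{propo}\label{near}
(i) For $x,y\in\CC$ put $s=\max(|x|,|y|)$ and $d=\min_\pm\re(x\pm y)^2$. Then
$K$ is holomorphic where $d>0$, and $|K(x,y)|\le C_{\epsilon,\Lambda}s^{-2b}$ if
$s\le\Lambda$ and $d\ge\epsilon s^2$.

(ii) There is a constant $c_k$, nonzero exactly when $k$ is odd, such that
$$
\Big|R(x,y)-\frac{c_k}{x-y}\Big|\le\frac C{\sqrt{\rho(y)|x-y|}},
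\qquad0<|x-y|\le\rho(y)/4.
$$

(iii) As $y\to\infty$, $y^{-1}R(y+\zeta/y,y)$ converges locally uniformly in
$\{\re\zeta^2>0\}$. If $k$ is odd, the limit has no zeros on $(0,\infty)$. If
$k=1$, it has no zeros on $(-\infty,0)$ either.
\end{propo}

\begin{proof}
(i) Let $s\le\Lambda$. By \eqref{Pa}, (P1) and Cauchy's estimates on discs of
radius $\min(\sqrt t,1)$,
\begin{equation}\label{bdd}
|\partial_x^kP_t(x,y)|\le C
\begin{cases}
t^{-b-\frac k2}\exp\big(-\frac d{2t}+\frac{Cs}{\sqrt t}\big),&t\le1,\\
e^{-bt},&t\ge1.
\end{cases}
\end{equation}
Integration against $t^\beta dt$ gives (i).

(ii) Let $\rho=\rho(y)$ and $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Fix $M\ge1$, and
let $x$ be complex with $|x-y|\le\min(M\rho,y/2)$. The exponent in \eqref{Pb}
equals
$$
\frac{x^2-y^2}2-\frac{(x-y)^2}{2\tanh t}-xy\tanh\frac t2.
$$
Since $\rho\le y\le1/\rho$, property (P2) gives
\begin{equation}\label{small}
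\varphi(y)^2P_t(x,y)=g_t(x-y)\Big(1+O\Big(\frac{|x-y|}\rho+\frac t{\rho^2}\Big)\Big),
\qquad t\le\rho^2.
\end{equation}
If $y\ge2$ and $t\ge\rho^2$, the real part of the exponent in \eqref{Pb} is at
most $C-\frac12y^2\tanh\frac t2$. Hence
\begin{equation}\label{large}
|\varphi(y)^2P_t(x,y)|\le C
\begin{cases}
t^{-1/2}e^{-cy^2t},&y^{-2}\le t\le1,\\
e^{-cy^2-b_0t},&t\ge1.
\end{cases}
\end{equation}

Now let $x$ be real with $0<|x-y|\le\rho/4$. Cauchy's estimate on a disc of
radius $\sqrt t/4$ and \eqref{small} give
$$
t^\beta\big|\partial_x^k\big(\varphi(y)^2P_t(x,y)-g_t(x-y)\big)\big|
\le\frac C{\rho t}e^{-c(x-y)^2/t},\qquad t\le\rho^2.
$$
The integral of this over $(0,\rho^2)$ is at most $C\rho^{-1}\log(\rho/|x-y|)$.
Over $(\rho^2,\infty)$ each of the two terms contributes $O(1/\rho)$. For $g_t$
this is clear. For $P_t$ it follows from \eqref{bdd} if $y\le2$, and from
\eqref{large} and Cauchy's estimate with radius $\rho/4$ if $y\ge2$.

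By homogeneity and parity,
$\Gamma(k/2)^{-1}\int_0^\infty t^\beta g_t^{(k)}(x)\,dt=c_k/x$ for odd $k$, and
$c_1=-\sqrt2/\pi$. Since $g_t''=2\partial_tg_t$, this integral vanishes for
$k=2$, and an integration by parts shows that passing from $k$ to $k+2$
multiplies it by $-2$. Finally, $\varphi(x)/\varphi(y)=1+O(|x-y|/\rho)$. This
proves (ii).

(iii) Put $t=r/y^2$ in \eqref{Pb}. By \eqref{small}, \eqref{large} and
dominated convergence,
$$
\Gamma(k/2)\,y^{k-1}\varphi(y)^2G(y+\zeta/y,y)\longrightarrow
\Psi(\zeta)=\int_0^\infty r^\beta g_r(\zeta-r)\,dr,
$$
locally uniformly in $\{\re\zeta^2>0\}$. So the limit in (iii) is
$e^{-\zeta}\Psi^{(k)}(\zeta)/\Gamma(k/2)$. For real $\zeta\ne0$, two standard
integral representations of the Macdonald function $\mathsf K_\nu$
\cite[Chapter 5]{Le} give
$$
\Psi(\zeta)=\sqrt{\frac2\pi}\,e^\zeta|\zeta|^{\beta+\frac12}
\mathsf K_{\beta+\frac12}(|\zeta|)
=\frac{e^{\zeta-|\zeta|}}{\Gamma(k/2)}\int_0^\infty e^{-r}r^\beta
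\Big(|\zeta|+\frac r2\Big)^\beta dr.
$$
If $k$ is odd, then $\beta$ is not an integer, so $\Psi^{(k)}\ne0$ on
$(0,\infty)$. If $k=1$, then $\beta<0$, so $\Psi'>0$ on $(-\infty,0)$.
\end{proof}

For large $x>y$ the derivative $\partial_x^kG$ involves much cancellation.
We capture it by finding the asymptotics of $G$ in a complex domain.

\begin{propo}\label{far}
(i) Fix a small $\epsilon>0$. The function $G(Ye^\tau,Y)$ extends
holomorphically to $|Y|>1$, $|\arg Y|<\epsilon$,
$|\im\tau|<\epsilon\min(\re\tau,1)$. With $X=Ye^\tau$,
$$
G(X,Y)=\frac{1+o(1)}{\Gamma(k/2)}\,\tau^\beta e^{Y^2}(XY)^{-b},
$$
uniformly as $N=|Y|^2\min(\re\tau,1)\to\infty$.

(ii) For each $\Lambda>1$ there is $\Lambda'>2\Lambda$ such that
\begin{align*}
R(x,y)&\approx x^{\alpha+\frac12+\varepsilon_k}B_+(y)(\log y)^\beta,
&&x<\Lambda,\ y>\Lambda',\\
(-1)^kR(x,y)&\approx y^{\alpha+\frac12}A_-(x)(\log x)^\beta,
&&y<\Lambda,\ x>\Lambda'.
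\end{align*}
\end{propo}

\begin{proof}
(i) Let $\tau_0=\re\tau$ and $m=\min(\tau_0,1)$. We integrate $t^\beta P_t(X,Y)$
along the path $t=r+i\min(r/\tau_0,1)\im\tau$, $r>0$, which passes through
$\tau$. By \eqref{Pb}, the quotient of this integral by
$\tau^\beta e^{Y^2}(XY)^{-b}$ is
\begin{equation}\label{laplace}
\frac1{\sqrt\pi\,\omega}\int\Big(\frac t\tau\Big)^\beta
\Big(\frac{\sinh\tau}{\sinh t}\Big)^{1/2}
\mathcal E\Big(\frac{XY}{\sinh t}\Big)e^{-Q}\,dt,
\end{equation}
where
$$
Q=Y^2\frac{(e^{\tau-t}-1)^2}{1-e^{-2t}},\qquad
\omega=\frac{\sqrt{1-e^{-2\tau}}}Y,\qquad|\omega|\approx\frac m{\sqrt N}.
$$
If $|\im z|\le\epsilon\min(|\re z|,1)$, then
$e^z-1=(1+O(\epsilon))(e^{\re z}-1)$. Both $t$ and $\tau-t$ satisfy this
hypothesis. Hence $\arg(XY/\sinh t)=O(\epsilon)$ and
$$
\re Q\ge c|Y|^2\frac{(e^{\tau_0-r}-1)^2}{\min(r,1)}.
$$
Put $q=\sinh\tau_0/\sinh r$. Since $|XY/\sinh t|\ge cq$, the integrand in
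\eqref{laplace} is bounded by $C(r/\tau_0)^\beta(q^{1/2}+q^{b_0})e^{-\re Q}$. It
decays at both ends. By Cauchy's theorem the path can be kept fixed when
$(Y,\tau)$ varies slightly, so the integral is the holomorphic extension.

If $r<\tau_0-m/2$, then $q\ge1$, $\re Q\ge cNq$ and $(r/\tau_0)^\beta\le q^{1/2}$.
The integrand is at most $Ce^{-cN}/q$, and $\int_0^{\tau_0}dr/q\le m$.

If $r=\tau_0+m\xi$ with $\xi>\frac12$, then $q\le e^{-m\xi}$ and
$\re Q\ge cN\min(\xi,1/m)$. This part of the integral is at most
$$
Cm\int_{1/2}^\infty\xi^ke^{-cN\min(\xi,1/m)-b_0m\xi}d\xi
\le Cm\big(e^{-cN}+m^{-k-1}e^{-cN/m}\big)\le Cme^{-cN}.
$$
So the two tails contribute $O(\sqrt Ne^{-cN})$ to \eqref{laplace}.

If $|r-\tau_0|\le m/2$, put $z=(t-\tau)/\omega$. The integrand is at most
$Ce^{-c|z|^2}$, and it equals $e^{-z^2}+o(1)$ for bounded $z$. The variable $z$
runs along two rays from $0$ which make angles $O(\epsilon)$ with the two real
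half-axes. Hence \eqref{laplace} tends to $1$.

(ii) Let $X\to\infty$ be real, $|\xi-1|\le\frac14$ and $|Y|\le2\Lambda$. In the
integral for $G(\xi X,Y)$ use \eqref{Pa} and substitute $r=X/\sqrt{e^{2t}-1}$.
Then $t=\frac12\log(1+X^2/r^2)$ and $1/\sinh t=2rX^{-1}\sqrt{1+r^2/X^2}$. After
multiplication by $X^b(\log X)^{-\beta}$ the integrand is dominated by
$Cr^{b-1}(1+|\log r|)^ke^{-r^2/4}$. Therefore, uniformly,
$$
\frac{X^bG(\xi X,Y)}{(\log X)^\beta}\longrightarrow
\frac{2^b}{\Gamma(k/2)}\int_0^\infty r^{b-1}\mathcal I(2\xi Yr)e^{-\xi^2r^2}dr
=\xi^{-b}g(Y),
$$
where $g$ is even and entire with positive even Taylor coefficients.
Differentiating $k$ times in $\xi$ gives the second estimate. For the first we
use the symmetry of $G$ and differentiate $k$ times in $Y$. When $k$ is odd
these derivatives are odd in $Y$, so the convergence remains locally uniform
after division by $Y$. Since $g^{(k)}(Y)\approx Y^{\varepsilon_k}$ on
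$(0,\Lambda)$, the result follows.
\end{proof}

On $(1,\infty)^2$ we define $S_\pm(x,y)=A_\pm(x)T_\pm(x,y)B_\pm(y)$ and
$S=S_++S_-$.

\begin{propo}\label{model}
There are $\tau_1\in(0,1)$ and $M\ge1$ with the following property. Given
$h\in(0,1)$, let $\Lambda$ be large enough, and let $x,y>\Lambda$ with
$|\ell(x)-\ell(y)|>h$. Then $|R(x,y)|\le CS(x,y)$. Moreover
$|R(x,y)|\approx S(x,y)$ in each of these cases:

(i) $\ell(y)-\ell(x)>M$;

(ii) $k$ is odd and $\log(x/y)\in(0,\tau_1)\cup(M,\infty)$;

(iii) $k=1$.
\end{propo}

\begin{proof}
Let $Y=\min(x,y)$ and $\tau=|\log(x/y)|$. Then
$N\approx\min(|\ell(x)-\ell(y)|,Y^2)$, and $D\approx\tau$ when $N\ge1$. We first
let $N\to\infty$.

If $x<y$, Proposition \ref{far}(i) gives $G(x+\zeta/x,y)/G(x,y)\to e^{2\zeta}$
uniformly for $|\zeta|\le1$. Thus $K=(1+o(1))(2x)^kG$, and $R\approx S_+$.

If $y<x$, we use $x^k\partial_x^k=\prod_{j=0}^{k-1}(\partial_\tau-j)$.
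Proposition \ref{far}(i) and Cauchy's estimates on discs of radius
$c\min(\tau,1)$ give
$$
R(x,y)=\frac{A_-(x)B_-(y)}{\Gamma(k/2)}
\Big(\Phi(\tau)+o\big(\tau^\beta\min(\tau,1)^{-k}\big)\Big),
$$
where
$$
\Phi(\tau)=\prod_{j=0}^{k-1}(\partial_\tau-b-j)\,\tau^\beta .
$$
Here $\tau^\beta\min(\tau,1)^{-k}\approx T_-(x,y)$, and $|\Phi|\le CT_-$. As
$\tau\to\infty$, $\tau^{-\beta}\Phi(\tau)$ has a nonzero limit. As $\tau\to0$,
$\tau^{k-\beta}\Phi(\tau)\to\beta(\beta-1)\cdots(\beta-k+1)$, which is nonzero
for odd $k$. For $k=1$ we have $\Phi(\tau)=-\frac12\tau^{-3/2}-b\tau^{-1/2}$.

This proves all the assertions when $|\ell(x)-\ell(y)|>M$, provided $\tau_1$ is
small and $M$, $\Lambda$ are large. If $h<|\ell(x)-\ell(y)|\le M$, then
$S(x,y)\approx y$ and $\zeta=y(x-y)$ stays in a compact subset of
$\RR\setminus\{0\}$. In this range we apply Proposition \ref{near}(iii).
\end{proof}

We now fix $h<\tau_1/3$ so small that Proposition \ref{near}(ii) applies to
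any two points of a short interval. For odd $k$ we also require the error
there to be at most half the modulus of the main term. For large $\Lambda$, put
$\Omega_\Lambda=\Omega_*$ if $k\ge3$, and
$\Omega_\Lambda=\Omega_*\cap\{\min(x,y)<\Lambda\}$ if $k=1$.

\begin{propo}\label{global}
Let $k$ be odd and $\Lambda$ large. If $p>1$ and $R$ is bounded from $L^p(v)$
into $L^p(u)$, then $[\Omega_\Lambda]<\infty$. If $p>1$ and
$[\Omega_\Lambda]<\infty$, or if $p=1$ and {\rm(D)} holds, then
$|R|\chi_{\Omega_\Lambda}$ is admissible.
\end{propo}

\begin{proof}
Take $\Lambda'$ from Proposition \ref{far}(ii), and let
$I_n=\{x>\Lambda:n<\ell(x)<n+3M\}$ for $n\in\ZZ$. Consider the triangles
\begin{align*}
U_1&=\{x<\Lambda,\ y<\Lambda',\ \ell(y)-\ell(x)>h\},&
U_2&=(0,\Lambda)\times(\Lambda',\infty),\\
U_{4,n}&=\{x,y\in I_n,\ \ell(y)-\ell(x)>h\},&
U_3&=\{x>\Lambda,\ \ell(y)-\ell(x)>M\}.
\end{align*}
Define $V_1,V_2,V_3,V_{4,n}$ by interchanging $x$ and $y$ and replacing $\ell$
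by $\log$, also in $I_n$. When $k=1$ we keep only $U_1,U_2,V_1,V_2$. Up to a
null set, the union of these triangles is $\Omega_\Lambda$. We claim that they
are regular, with uniform constants.

By Proposition \ref{far}(ii), $U_2$ and $V_2$ satisfy (R2) with $m=1$. On $U_3$
and $V_3$, Proposition \ref{model} gives
$$
R(x,y)^2\approx A_\pm(x)^2B_\pm(y)^2|\log x-\log y|^{k-2}.
$$
There $R$ is continuous and nonzero, hence of constant sign. Since $k\ge3$,
this is (R2) with $m=k-1$.

On the other triangles we apply Lemma \ref{factor} to the following functions
of $\zeta$:
$$
\begin{array}{lll}
U_1:&y^{2b}K(\zeta y,y),&\zeta=x/y\in[0,1-\epsilon];\\[2pt]
V_1:&x^{2b}K(x,\zeta x),&\zeta=y/x\in[0,1-\epsilon];\\[2pt]
U_{4,n}:&y^{-1}R(y+\zeta/y,y),&\zeta=y(x-y)\in[-6M,-h];\\[2pt]
V_{4,n}:&e^{-y^2}y^{2b+k}K(\zeta y,y),&\zeta=x/y\in[e^h,e^{3M}].
\end{array}
$$
Here $\epsilon=\epsilon(h,\Lambda')$ is small. The first two families are
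bounded near the indicated interval by Proposition \ref{near}(i), and the third
by Proposition \ref{near}(iii). All three are bounded below in modulus at the
right endpoint, by Proposition \ref{near}(ii). By Proposition \ref{far}(i), the
fourth family converges near its interval, as $y\to\infty$, to
$\zeta^{-b-k}\Phi(\log\zeta)/\Gamma(k/2)\not\equiv0$. So the lemma applies if
$\Lambda$ is large.

In each case $\zeta$ is affine in one variable, and the other variable is the
parameter. Thus the polynomial factor is a kernel of bounded rank. Since
$\zeta$ stays in a fixed interval, its slope on any rectangle in the triangle is
at most $C$ divided by the length of the corresponding side. This gives the
derivative bounds in (R1), and the claim is proved.

The admissibility of $|R|\chi_{\Omega_\Lambda}$ now follows from Proposition
\ref{regular}(ii) and gluing.

For the first assertion, by Proposition \ref{regular}(i) it is enough to cut
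each rectangle $I\times J\subset\Omega_\Lambda$ into at most five rectangles,
each inside one triangle. Suppose that it lies in $\{x<y\}$, and let $r=\sup I$.
The part with $x<\Lambda$ splits at $y=\Lambda'$ into rectangles in $U_1$ and
$U_2$. In the part with $x>\Lambda$, the rectangles where $\ell(x)<\ell(r)-M$
and where $\ell(y)>\ell(r)+M$ lie in $U_3$. What remains lies in a single
$U_{4,n}$. The case $y<x$ is the same.
\end{proof}

Let $J_n=\ell^{-1}[nh,(n+1)h)$ and $J_n^*=J_{n-1}\cup J_n\cup J_{n+1}$. The local
region is $\Delta=\bigcup_{n\in\ZZ}J_n\times J_n^*$. Each $J_n^*$ is short, and
$|\ell(x)-\ell(y)|>h$ outside $\Delta$.

\begin{propo}\label{local}
Let $k$ be odd and $1\le p<\infty$. If $R$ is bounded from $L^p(v)$ into
$X_p(u)$, then {\rm(H)} holds. If {\rm(H)} holds, then $L^p(v)$ embeds
continuously in $L^1_{\rm loc}(0,\infty)$, and the kernel
$(\rho(y)|x-y|)^{-1/2}\chi_\Delta$ is admissible. Moreover the principal value
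integral with kernel $R\chi_\Delta$ then exists a.e.\ for all $f\in L^p(v)$, and
is bounded from $L^p(v)$ into $X_p(u)$.
\end{propo}

\begin{proof}
Let $I$ be short. On each side of the diagonal in $I\times I$, the kernels of
$R$ and $\mathcal H$ have constant sign and modulus comparable to $1/|x-y|$.
Hence either hypothesis implies, for disjoint intervals $J,J'\subset I$,
\begin{equation}\label{Ap}
u(J)^{1/p}\int_{J'}f\le C\operatorname{diam}(J\cup J')\,\|f\|_{L^p(v)},
\qquad f\ge0.
\end{equation}
This is obtained first for $f\in C_c^\infty(J')$, and then by approximation. It
gives the embedding in $L^1_{\rm loc}$.

Cover the part of $I\times I$ where $|x-y|\approx2^{-j}|I|$ by squares
$J\times J'$ with boundedly overlapping sides, such that
$|J|\approx\operatorname{dist}(J,J')\approx2^{-j}|I|$. By \eqref{Ap}, the kernel
$(\rho(y)|x-y|)^{-1/2}$ has norm $O(2^{-j/2})$ from $L^p(v)$ into $L^p(u)$ on
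that part. Summing in $j$ and using Proposition \ref{near}(ii), we see that
$\chi_I(R-\pi c_k\mathcal H)\chi_I$ is uniformly bounded. This proves the first
assertion.

If (H) holds, it extends to all $f\in L^p(I,v)\subset L^1(I)$, with
$\mathcal Hf$ the principal value. This follows by density and the unweighted
weak type $(1,1)$ of $\mathcal H$. Gluing over the rectangles $J_n\times J_n^*$
completes the proof.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (D) is necessary for the weak type. Indeed, let $f_j$ be a standard
approximate identity at a Lebesgue point $y$ of $v$. Then
$\|f_j\|_{L^1(v)}\to v(y)$ and $Rf_j(x)\to R(x,y)$ for $x\ne y$, and Fatou's
lemma applies.

\emph{Even $k$.} By Propositions \ref{even} and \ref{regular}, the condition
$[\{x\ne y\}]<\infty$ is necessary when $p>1$. This condition, or (D) when
$p=1$, makes the whole kernel $|R(x,y)|$ admissible. By \eqref{pv}, $R$ is then
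bounded if and only if the identity is, that is, if and only if $u\le Cv$.

\emph{Reduction for odd $k$.} By Propositions \ref{global} and \ref{local} we
may assume (H), together with $[\Omega_\Lambda]<\infty$ for all large $\Lambda$
if $p>1$, or (D) if $p=1$. Fix a large $\Lambda$ which is an endpoint of some
$J_n$. Let
$$
Z=(1,\infty)^2\ \text{ if }k=1,\qquad
Z=\{1<y<x\le e^{2h}y\}\ \text{ if }k\ge3,
$$
and put $W=(Z\cap\{x,y>\Lambda\})\setminus\Delta$.

By Proposition \ref{local}, every bounded kernel with compact support in
$(0,\infty)^2$ is admissible. Up to a null set, the complement of
$\Delta\cup W\cup\Omega_\Lambda$ lies in a compact set disjoint from the
diagonal. Hence $|R|$ is admissible outside $\Delta\cup W$. It follows that $R$ is
bounded if and only if $R\chi_W$ is admissible.

On $W$ we have $|R|\approx S$, by Proposition \ref{model}. That proposition
also shows, by continuity, that $R$ has constant sign on each of
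$W\cap\{x<y\}$ and $W\cap\{y<x\}$. Furthermore $S\chi_{Z\setminus W}$ is
admissible. Indeed, $S\le C/\rho$ on $\Delta$, and $S\le C|R|$ on the two
rectangles of Proposition \ref{far}(ii), while the rest of $Z\setminus W$ is
relatively compact up to a null set.

Finally, let $p>1$ and substitute $f=gB_\pm^{p'-1}\sigma$. Then $S_\pm$, acting
from $L^p(v)$ into $L^p(u)$, becomes $g\mapsto T_\pm(g\sigma_\pm)$, acting from
$L^p(\sigma_\pm)$ into $L^p(u_\pm)$. The conditions (T$_\pm$) test this operator
and its adjoint on $\chi_I$.

\emph{Proof of (b).} If $R$ is bounded, then $S_-\chi_Z$ is admissible because
$R$ has constant sign on $W$. This gives (T$_-$). Conversely, assume (T$_-$).
On $Z$ we have $T_-\approx D^{-k/2-1}$. So we can apply Lemma \ref{testing} on
the intervals $(e^{nh},e^{(n+2)h})$, $n\ge0$, and glue. Thus $S_-$ is admissible
on $\{1<y<x\le e^hy\}$. The rest of $W$ lies in $\Omega_*$, so $|R|\chi_W$ is
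admissible.

\emph{Proof of (c).} Here $T_+=D^{-1/2}$ and $T_-=D^{-3/2}+D^{-1/2}$ on their
supports, so the sufficiency follows from Lemma \ref{testing}. For the
necessity, write $R\chi_W=R_++R_-$, where $R_\pm$ has constant sign and
$|R_\pm|\approx S_\pm\chi_W$. We know that the sum is admissible, and we must
exclude cancellation between the two terms.

Let $f=\chi_IB_-^{p'-1}\sigma$ with $I\subset(1,\infty)$ bounded. We claim that
\begin{equation}\label{sep}
\|R_+f\|_{L^p(u)}\le C\|f\|_{L^p(v)}.
\end{equation}
Put $t_m=|R_+(f\chi_{J_m})|$ and
$s_m=\|f\chi_{J_m}\|_{L^p(v)}^p=\int_{I\cap J_m}\sigma_-$. The function $t_m$ is
supported to the left of $J_m$, where $R_-(f\chi_{J_m})=0$. Hence
$\|t_m\|_{L^p(u)}^p\le Cs_m$.

We have $B_+f=\chi_Ie^{-y^2}\sigma_-$, and $T_+(x,y)$ decreases in $y>x$. So for
$m\le m'$, at the points where $t_m>0$,
$$
t_{m'}\le Ce^{-2h(m'-m)}\frac{s_{m'}}{s_m}\,t_m.
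$$
Therefore
$$
\int\min(t_m,t_{m'})^pu\le\int t_m^{p-1}t_{m'}u\le Ce^{-2h(m'-m)}s_{m'}.
$$
On the other hand, every finite nonnegative sequence satisfies
$$
\Big(\sum_mt_m\Big)^p\le C\sum_{m\le m'}e^{h(m'-m)}\min(t_m,t_{m'})^p.
$$
To see this, normalize the double sum to be $1$. Then $t_m\le1$, and the set
$\{m:t_m>\lambda\}$ has at most $1+\frac ph\log\frac1\lambda$ elements. It
remains to integrate over $0<\lambda<1$. The last two displays give
\eqref{sep}.

By subtraction, \eqref{sep} also holds for $R_-$. This yields the first
inequality in (T$_-$). The second follows by the same argument for the adjoint
kernels and the function $\chi_IA_-^{p-1}u$, with the order of the indices
reversed. Here one uses that $A_+/A_-=x^2e^{x^2}$ and that $T_+(x,y)$ increases
in $x<y$. Now Lemma \ref{testing} shows that $S_-$ is admissible. Hence so are
$R_-$, $R_+$ and $S_+$, and (T$_+$) follows.

\emph{Weak type for odd $k$.} We must deduce from (D) that $|R|\chi_W$ is
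admissible. We treat $W_-=W\cap\{y<x\}$. The other half occurs only for $k=1$,
and is handled in the same way with the order of the indices reversed.

Fix $y$, and consider the indices $n$ for which $J_n\times\{y\}$ meets $W_-$.
For $x\in J_n$, the quantity $|R(x,y)|\approx S_-(x,y)$ is comparable to a
constant $s_n(y)$. The factor $e^{-x^2/2}$ in $A_-$ and condition (D) give
\begin{equation}\label{geom}
s_{n'}(y)\le Ce^{-h(n'-n)}s_n(y)\quad(n\le n'),\qquad s_n(y)u(J_n)\le Cv(y).
\end{equation}

Let $f\ge0$, and let $E$ be a bounded set on which
$\int\chi_{W_-}|R(x,y)|f(y)\,dy>\lambda$. Put $a_n=u(E\cap J_n)$. Call $n$
\emph{good} if $a_{n'}\le e^{h(n'-n)/2}a_n$ for all $n'\ge n$, and let $E'$ be
the part of $E$ in the intervals with good index. For any $n$, an index $n^*$
maximizing $e^{-hn'/2}a_{n'}$ over $n'\ge n$ is good, and
$a_n\le e^{-h(n^*-n)/2}a_{n^*}$. Hence $u(E)\le Cu(E')$.

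Given $y$, let $n_0$ be the least good index among those considered above. If
there is none, the next integral vanishes. By \eqref{geom},
$$
\int_{E'}\chi_{W_-}|R(x,y)|u(x)\,dx
\le C\sum_{n\ge n_0}e^{-h(n-n_0)/2}s_{n_0}(y)a_{n_0}\le Cv(y).
$$
By Fubini's theorem $\lambda u(E)\le C\lambda u(E')\le C\|f\|_{L^1(v)}$, as
required.

\emph{The extension.} Under the stated conditions we have shown that $|R|$ is
admissible on all of $(0,\infty)^2$ for even $k$, and outside $\Delta$ for odd
$k$. With Proposition \ref{local}, the right side of \eqref{pv} exists a.e.\ for
every $f\in L^p(v)$ and defines a bounded operator into $X_p(u)$. Since
$C_c^\infty(0,\infty)$ is dense in $L^p(v)$, this operator is the extension of
$R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Assume (H), and apply \eqref{Ap} to the two halves of a short interval $I$, in
both orders. Taking $f=\chi_{J'}$ shows that the halves have comparable
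$w$-measure. Thus $w(I)^{1/p}\int_If\le C|I|\,\|f\|_{L^p(w)}$ for all $f\ge0$,
which is the $A_p$ condition on $I$.

Conversely, assume that $A_p$ holds uniformly on short intervals. The
restriction of $w$ to a short interval extends by repeated reflection to an
$A_p$ weight on $\RR$, with a uniform constant. By \cite{HMW}, $\mathcal H$ and
its maximal truncation are bounded from $L^p$ into $X_p$ for such weights. This
gives (H).

For odd $k$, condition (D) and Proposition \ref{near}(ii) give
$w(I)\le C|I|w(y)$ for a.e.\ $y$ in a short interval $I$. So (D) implies (H) with
$p=1$. For even $k$ the condition $u\le Cv$ is trivial.

Finally, the maximal truncation of $R$ is dominated by operators with the
positive admissible kernels found above, together with, for odd $k$, the
maximal truncations of the operators $\chi_{J_n}\mathcal H\chi_{J_n^*}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
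Suppose that $R$ is bounded. On the two rectangles of Proposition
\ref{far}(ii) its kernel has constant sign and is comparable to a product. The
factors must belong to $L^p(w)$ and $L^{p'}(w^{1-p'})$. This forces
\eqref{range}, $|\lambda|\le1$, and, when $\lambda=1$,
\begin{equation}\label{crit}
\int_2^\infty x^{\gamma-(k+\frac12)p}(\log x)^{\beta p}\,dx<\infty.
\end{equation}
Condition \eqref{crit} is exactly the restriction on $\gamma$ in the statement.
If $\lambda=-1$, Proposition \ref{model} gives
$w(x)^{1/p}R(x,y)w(y)^{-1/p}\approx r^{k-1}$ on $(r,2r)\times(3r,4r)$ for large
$r$. Then $\|R\|\ge cr^k$, which is impossible.

Conversely, assume the stated conditions. The two rectangles are controlled by
Proposition \ref{far}(ii), and the square $(0,\Lambda')^2$ by the power weight
theorem of \cite{BFRS}. It remains to treat $(\Lambda,\infty)^2$. There $w$ is
comparable to a constant on each short interval, so the local part is bounded by
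Proposition \ref{near}(ii). By Proposition \ref{model} it suffices to bound
$\widetilde S_\pm=w(x)^{1/p}S_\pm\,w(y)^{-1/p}$ on $L^p(1,\infty)$.

With $d=|x^2-y^2|/2$ we have $\widetilde S_\pm\le Cx(1+d)^Ce^{-(1\pm\lambda)d}$.
Schur's test settles every case except $\widetilde S_-$ with $\lambda=1$. In that
case $\widetilde S_-\le Cx(1+d)^{-1-k/2}$ for $x\le2y$, and Schur's test applies
again. For $x>2y$,
$$
\widetilde S_-(x,y)\approx y^{-k-1}(x/y)^{\frac\gamma p-k-\frac12}
\big(\log(x/y)\big)^\beta.
$$
By \eqref{crit}, the $L^p(dx)$ norm of this part is at most $Cy^{-k-1/p'}$, which
belongs to $L^{p'}(1,\infty)$. The inequalities of Minkowski and H\"older finish
the proof.
\end{proof}

\end{document}
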